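# Resonance fluorescence of a trapped three-level atom to all orders in the Lamb–Dicke parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fluorescence spectrum of a harmonically trapped Λ atom that is cooled by two lasers at two-photon resonance. We derive its expansion to all orders in the Lamb–Dicke parameter and prove a bound on the remainder that is uniform in frequency. The existing second-order theory predicts two narrow sidebands on a Mollow-type background. We show that it misses three further narrow lines, at the laser frequency and at twice the trap frequency on either side. Their weights are of fourth order, but their heights are of the same order as the background. We give these lines, the background and the elastic peak in closed form. At the cooling resonance the second Stokes line has negative weight and cuts a hole into a maximum of the background. The relative depth of the hole tends to one at large detuning.

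## I. INTRODUCTION

The light scattered by a trapped atom carries information on its motion. For a laser-cooled two-level atom the elastic peak has narrow motional sidebands, whose width gives the cooling rate [1–3]. In a Λ atom at two-photon resonance, the configuration of cooling by electromagnetically induced transparency (EIT) [4,5], an atom at rest is dark. All of its fluorescence is then due to the motion.

Bienert, Merkel and Morigi [6] evaluated this spectrum to second order in the Lamb–Dicke parameter. They found two equal Lorentzian sidebands and a broad Mollow-type component, both independent of the detector position apart from the dipole pattern. They identified the elastic peak and a possible broadened central signal as effects of higher order. The same second-order method has been applied to two-level atoms, resonators and anharmonic traps [7–9]. Roghani, Breuer and Helm [10] studied the time-dependent spectrum during EIT cooling. Later analytic work on higher orders and strong coupling [11,12] concerns the phonon number and the cooling rate. To our knowledge, no analytic spectrum beyond second order and no error bound are available.

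In this work we obtain the spectrum to all orders, with a controlled remainder. The higher orders change the leading-order line shape, because a line with fourth-order weight and second-order width has second-order height. We find exactly three such lines and evaluate them. For the parameters of Ref. [6], one of them removes at least 96% of the signal at a maximum of the second-order spectrum.

We use the state-dependent displacement that appears as a polaron transformation in Ref. [12], the damping basis of Ref. [13], and a block diagonalization of the Liouvillian in the spirit of Refs. [14,15]. Here the block diagonalization must be controlled for unbounded couplings and for two-time correlations.

Section II introduces the model and a qualitative picture. Section III states the expansion and the closed forms, and Sec. IV discusses their consequences. The proofs are in the Appendices.

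## II. MODEL AND QUALITATIVE DESCRIPTION OF THE DYNAMICS

The atom has ground states $|1\rangle,|2\rangle$ and an excited state $|3\rangle$, and moves in a one-dimensional trap of frequency $\nu$. We set $\hbar=1$, $N=a^\dagger a$, $X=a+a^\dagger$ and $P=i(a^\dagger-a)$. The master equation $\dot\rho=\mathcal L\rho$ is defined by

$$
H=\nu N-\delta|3\rangle\langle3|+\tfrac12\sum_{j=1,2}\Omega_j\left(e^{i\eta_jX}|3\rangle\langle j|+{\rm h.c.}\right),
$$

$$
\mathcal L\rho=-i[H,\rho]-\frac\gamma2\{|3\rangle\langle3|,\rho\}+\sum_{j=1,2}\gamma_j\int_{-1}^1\!du\,f(u)\,e^{-iu\zeta_jX}|j\rangle\langle3|\rho|3\rangle\langle j|e^{iu\zeta_jX}.\tag{1}
$$

Here $\gamma=\gamma_1+\gamma_2$, $f$ is the normalized emission pattern, and $\zeta_j=k_jx_0$, with $x_0$ the ground-state width. Laser $j$ propagates at the angle $\phi_j$ to the trap axis, so that $\eta_j=\zeta_j\cos\phi_j$. A detector at the angle $\psi$ observes the dipole $D=e^{-i\zeta_1X\cos\psi}|1\rangle\langle3|$. This is the model of Ref. [6], up to a sign convention equivalent to $\psi\to\pi-\psi$.

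We take both $\zeta_j$ proportional to a small parameter $\varepsilon$ and keep everything else fixed. With $\Omega^2=\Omega_1^2+\Omega_2^2$, we assume

$$
\Omega_j>0,\qquad\gamma_j>0,\qquad\eta\equiv\eta_1-\eta_2\ne0,\qquad\delta(\Omega^2-4\nu^2)>0 .
$$

The last condition says that the lasers cool.

EIT cooling has a finite capture range, beyond which the atom heats up [16]. We therefore do not assume that Eq. (1) has a stationary state. We define the inelastic spectrum after a cooling time $t$, with resolution $\kappa$, by

$$
S(\omega)={\rm Re}\int_0^\infty\! d\tau\,e^{-(\kappa+i\omega)\tau}\left[C(t,\tau)-|{\rm Tr}\,D\rho(t)|^2\right],\tag{2}
$$

where $C(t,\tau)={\rm Tr}\{D^\dagger e^{\mathcal L\tau}[D\rho(t)]\}$. The frequency $\omega$ is measured from that of laser 1. The subtracted term is the weight of the elastic peak.

The dynamics has two time scales. The internal state relaxes at rates of order one and produces a broad background of height $\varepsilon^2$. The motion relaxes at the cooling rate $\Gamma\sim\varepsilon^2$ and produces narrow lines.

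The part of the dipole that is linear in $a$ and $a^\dagger$ gives the lines at $\pm\nu$. The quadratic part contains $a^2$, $a^{\dagger2}$ and $N$, and gives lines at $\pm2\nu$ and $0$. These have weight $\varepsilon^4$ and therefore height $\varepsilon^4/\Gamma\sim\varepsilon^2$. They interfere with the background and can appear as peaks, dips or dispersive features.

## III. EVALUATION OF THE SPECTRUM OF RESONANCE FLUORESCENCE

### A. Theoretical description

Let $s=\Omega_1/\Omega$ and $c=\Omega_2/\Omega$. The dark and bright states are $|d\rangle=c|1\rangle-s|2\rangle$ and $|b\rangle=s|1\rangle+c|2\rangle$. In this basis the matrix $\sigma=\sum_j\gamma_j|j\rangle\langle j|$ has the elements

$$
\gamma_d=c^2\gamma_1+s^2\gamma_2,\qquad\gamma_b=s^2\gamma_1+c^2\gamma_2,\qquad\gamma_x=sc(\gamma_1-\gamma_2).
$$

We transform all operators with the unitary $e^{iGX}$, where

$$
G=g(|d\rangle\langle b|+|b\rangle\langle d|)+g_b|b\rangle\langle b|+g_3|3\rangle\langle3|,
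$$

$$
g=sc\,\eta,\qquad g_b=(s^2-c^2)\eta,\qquad g_3=-c^2\eta_1-s^2\eta_2 .
$$

Since $G|j\rangle=(\eta_j+g_3)|j\rangle$ for $j=1,2$, this removes the laser phases. The evolution between photon emissions is then generated by

$$
H_{\rm eff}=\nu N+h-\nu GP+\nu G^2,\qquad h=\frac\Omega2(|b\rangle\langle3|+|3\rangle\langle b|)-\Delta|3\rangle\langle3|,\tag{3}
$$

with $\Delta=\delta+i\gamma/2$. The recoil factors in Eq. (1) become $e^{i(\eta_j-u\zeta_j)X}$, and the dipole becomes

$$
D=e^{i\vartheta X}|1\rangle\langle3|,\qquad\vartheta=\eta_1-\zeta_1\cos\psi .
$$

At zero order, $\mathcal L_0=\mathcal L_E+\mathcal L_I$, with $\mathcal L_EY=-i\nu[N,Y]$ and $\mathcal L_IY=-i(hY-Yh^\dagger)+\sigma\langle3|Y|3\rangle$. The internal steady state is $\rho_d=|d\rangle\langle d|$.

We introduce

$$
Q(z)=z(z+\Delta)-\frac{\Omega^2}4,\qquad\alpha=\frac{\nu g\Omega}{2Q(\nu)},\qquad\beta=\frac{\nu g\Omega}{2Q(-\nu)},
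$$

$$
\alpha_b=\frac{2\alpha(\Delta+\nu)}\Omega,\qquad\beta_b=\frac{2\beta(\Delta-\nu)}\Omega .\tag{4}
$$

The known cooling rate, mean phonon number and trap-frequency shift [5,6] are

$$
\Gamma=\gamma(|\alpha|^2-|\beta|^2),\qquad\bar n=\frac{|Q(\nu)|^2}{\nu\delta(\Omega^2-4\nu^2)},\qquad\bar\nu=\nu g\,{\rm Re}(\alpha_b+\beta_b).
$$

We write $\mu$ for the thermal state with mean $\bar n$, and set

$$
w=|\alpha|^2\bar n=|\beta|^2(\bar n+1)=\Gamma\bar n(\bar n+1)/\gamma .\tag{5}
$$

### B. Expansion in the Lamb–Dicke parameter

Let $\rho(0)$ be any $\varepsilon$-independent state whose number-basis matrix elements decrease faster than any power. This includes thermal, coherent and number states of the motion, with any internal state.

**Theorem 1.** *There are formal power series in $\varepsilon^2$, independent of $\rho(0)$ and labelled by $j\ge0$ and $\ell\in\mathbb Z$,*

$$
\lambda_{j\ell}=i\ell(\nu+\bar\nu)-\left(j+\tfrac{|\ell|}2\right)\Gamma+O(\varepsilon^4),\qquad W_{j\ell}=O(\varepsilon^{2|\ell|}),\qquad B(p)=\sum_{k\ge1}\varepsilon^{2k}B_{2k}(p),
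$$

*with the following properties. Each $B_{2k}$ is rational, vanishes at infinity and has its poles in ${\rm Re}\,p<0$. At each order only finitely many $W_{j\ell}$ contribute. For every even $M\ge2$ and every $R\ge3$ there is a constant $C_0$ such that, for all sufficiently small $\varepsilon$,*

$$
\Bigg|S(\omega)-{\rm Re}\Bigg[B(\kappa+i\omega)+\sum_{(j,\ell)\ne(0,0)}\frac{W_{j\ell}}{\kappa+i\omega-\lambda_{j\ell}}\Bigg]\Bigg|\le C_0\varepsilon^M,\tag{6}
$$

*where all series are truncated after order $\varepsilon^M$. The bound holds for all real $\omega$, all $\kappa\ge\varepsilon^R$, and all times*

$$
C_0\varepsilon^{-2}\ln(1/\varepsilon)\le t\le\varepsilon^{-R}.
$$

*In the same time window the elastic weight is $W_{00}+O(\varepsilon^{M+2})$.*

Since $R$ is arbitrary, the spectrum is stationary for longer than any power of $1/\varepsilon$, and the resolution can be much finer than the narrowest inelastic line. Appendix A proves the theorem and gives a finite recursion for each coefficient. Appendix B evaluates the first coefficients, with the following result.

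**Theorem 2.** *In the setting of Theorem 1, with $M=4$, $R\ge6$ and $\varepsilon^R\le\kappa\le\varepsilon^6$,*

$$
S(\omega)=S_{\rm M}(\omega)+S_{\rm SB}(\omega)+\sum_{\ell=0,\pm2}{\rm Re}\frac{W_\ell}{\Gamma+i[\omega-\ell(\nu+\bar\nu)]}+\mathcal E(\omega),\tag{7}
$$

$$
|\mathcal E(\omega)|\le C_0\,\varepsilon^4\Bigg(1+\sum_\pm\frac\nu{|\omega\mp\nu|+\varepsilon^2\nu}\Bigg).
$$

*The terms are given by Eqs. (10)–(14), and the elastic peak by Eq. (15).*

The first two terms of Eq. (7) constitute the spectrum of Ref. [6]. The sum over $\ell$ is new.

#### 1. The Mollow-type inelastic spectrum

For real $z$, put $q=-iz$, $e_\pm=q+\gamma/2\pm i\delta$ and

$$
\Pi=q(q+\gamma)e_+e_-+\tfrac14\Omega^2(2q+\gamma)(2q+\gamma_d).
$$

Two functions describe the emission that follows a spontaneous decay:

$$
K(z)=\frac{i\Omega}2\left\{\frac{c\gamma_x}{Q(z)}\left[1+\frac{\gamma_b\Omega^2(2q+\gamma)}{4\Pi}\right]-\frac{s\gamma_b(q+\gamma)e_+}\Pi\right\},\tag{8}
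$$

$$
J(z)=\frac{ic^2(z+\Delta)}{Q(z)}+s^2\,\frac{(q+\gamma)e_+e_-+\frac14\Omega^2(2q+\gamma_d)}\Pi-\frac{sc\gamma_x\Omega^2(q+\gamma)e_-}{4Q(z)\Pi}.\tag{9}
$$

Reference [6] expresses the background as a sum over eigenelements of $\mathcal L_I$. Its closed form is

$$
S_{\rm M}(\omega)=w\sum_\pm\left\{\frac{s^2\gamma\Omega^2}{8|Q(\pm\nu-\omega)|^2}+{\rm Re}\frac{is\Omega K(\omega)^*}{2Q(\pm\nu-\omega)}\right\}+\frac{2w\gamma_b}{\gamma_d}{\rm Re}\,J(\omega).\tag{10}
$$

#### 2. The first sidebands

The modes $(j,\ell)=(0,\pm1)$ give

$$
S_{\rm SB}(\omega)=\sum_\pm\frac{c^2w\,\Gamma/2}{[\omega\mp(\nu+\bar\nu)]^2+\Gamma^2/4}.\tag{11}
$$

This agrees with Ref. [6], up to a factor of two in the definition of the rates.

#### 3. The second sidebands and the central line

Define

$$
U_\pm=c\left[\nu\,\frac{g_b(\Delta\pm\nu)\pm2\nu g_3}{Q(\pm2\nu)}\pm\vartheta\right],\qquad V_+=s\beta_b^*+K(2\nu)\beta^*,\qquad V_-=s\alpha_b^*+K(-2\nu)\alpha^* .
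$$

The modes $(0,\pm2)$ have the complex weights

$$
W_{+2}=2w\,(U_++V_+)^*\left[\bar nU_++(\bar n+1)V_+-s\beta_b\right],\tag{12}
$$

$$
W_{-2}=2w\,(U_-+V_-)^*\left[(\bar n+1)U_-+\bar nV_-+s\alpha_b\right].\tag{13}
$$

The central line is the mode $(1,0)$, which describes the relaxation of the phonon number. With

$$
Z_\pm=\frac{2\gamma(s\Delta^*-ic\gamma_x)}{\Omega\gamma_d}\pm\frac{2s\nu}\Omega,\qquad F_0=|\alpha|^2Z_++|\beta|^2Z_--c(g_b+\vartheta)(\alpha-\beta),
$$

its weight is

$$
W_0=F_0^*\left\{\bar n(\bar n+1)F_0+s\left[\bar n\alpha\alpha_b-(\bar n+1)\beta\beta_b-\frac{4\nu w}\Omega\right]\right\}.\tag{14}
$$

#### 4. The elastic peak

The elastic weight is $W_{00}=|\langle D\rangle|^2$, where

$$
\langle D\rangle=\frac{4w}{\Omega_1}\left[\delta\,\frac{\gamma_1(s^4+c^4)+2s^2c^2\gamma_2}{\gamma_d}-\frac{i\gamma\gamma_1}{2\gamma_d}-\frac\vartheta\eta\Delta^*\right]+O(\varepsilon^4).\tag{15}
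$$

## IV. SUMMARY OF THE RESULTS AND DISCUSSION

Through order $\varepsilon^2$ in height, the inelastic spectrum consists of a background and five narrow lines. Two of the lines are the known sidebands. The other three are Fano profiles of half width $\Gamma$. They depend on the detector direction through $\vartheta$, so the angle independence found in Ref. [6] fails near $\omega=0,\pm2\nu$, at the order of the background itself.

The strongest effect occurs at the cooling resonance $\Omega^2=4\nu(\nu+\delta)$. We first take $\varepsilon\to0$, and then let $\delta\to\infty$ at fixed $\nu$, $\gamma_j$ and $s$. In this case $Q(\nu)=i\gamma\nu/2$ and $\bar n=\gamma^2/16\delta^2$. Up to relative corrections $O(1/\delta)$,

$$
\Gamma\simeq4g^2\nu\delta/\gamma,\qquad\alpha_b\simeq-2ig\delta/\gamma .
$$

Since $K(-2\nu)=O(\Omega/\delta)$, both $U_-$ and $K(-2\nu)\alpha^*$ remain bounded. Equation (13) therefore gives $W_{-2}\simeq2ws^2\alpha_b^2$, which is negative. In $S_{\rm M}(-2\nu)/w$, only the term containing $|Q(\nu)|^{-2}$ grows with $\delta$. Hence

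$$
S_{\rm M}(-2\nu)\simeq\frac{2s^2w\delta}{\gamma\nu}\simeq-\frac{W_{-2}}\Gamma .
$$

For $x=\omega+2(\nu+\bar\nu)$ of order $\Gamma$, it follows that

$$
\frac{S(\omega)}{S_{\rm M}(-2\nu)}\;\xrightarrow{\ \varepsilon\to0\ }\;\frac{x^2}{x^2+\Gamma^2}+O(1/\delta).\tag{16}
$$

The spectrum thus has a hole of full depth where second-order theory predicts a maximum. This holds for every branching ratio, ratio of Rabi frequencies and detector direction.

The hole has a simple origin. At the cooling resonance, the narrow dressed state $|+\rangle$ lies one phonon energy above the dark state. The maximum at $-2\nu$ comes from Raman scattering from $|d,0\rangle$ into $|+,1\rangle$. That final state is degenerate with the long-lived state $|d,2\rangle$, and the motion couples the two. The coupling opens a transparency window in the density of final states, whose width is set by the decay of $|d,2\rangle$.

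Related interference occurs in the excitation spectrum of a Λ atom [17]. Two-phonon transparency windows have also been predicted in the probe response of optomechanical cavities [18,19]. The present hole appears in spontaneous emission, and its relative depth does not decrease as $\varepsilon\to0$.

As an example, take the parameters of Fig. 2 of Ref. [6]: $\Omega_1=\Omega_2=8.5\nu$, $\gamma_1=\gamma_2=5\nu$, $\delta=35\nu$ and $\eta_2=-\eta_1$. Then $g=\eta_1$, $g_b=g_3=\gamma_x=0$ and $\vartheta=g(1-\cos\psi)$. Substitution gives

$$
\alpha_b=(0.82-7.22i)g,\qquad V_-=(1.32+7.19i)sg,\qquad\Gamma=14.37g^2\nu .
$$

At $\psi=\pi/2$ we obtain

$$
S_{\rm M}(-2\nu)=3.64\,w/\nu,\qquad W_{-2}/\Gamma=-(3.60+0.07i)\,w/\nu .
$$

For all $\psi$, the leading-order depth lies between 96% and 99%.

The central line behaves differently. In the limit used for Eq. (16), $Z_\pm\simeq Z=2s\gamma\delta/\Omega\gamma_d$ and $F_0\simeq|\alpha|^2Z$. The braces in Eq. (14) reduce to $wZ-4sw\delta/\Omega$, while $S_{\rm M}(0)\simeq2s^2w\gamma\delta/\nu\gamma_d^2$. The height of the line relative to the background is therefore

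$$
\frac{W_0}{\Gamma S_{\rm M}(0)}\to\frac{\gamma_b-\gamma_d}{2\gamma}.
$$

It is a peak if decay favours the bright state, and a dip if decay favours the dark state.

These results affect thermometry. Reference [6] proposed to obtain $\bar n$ by comparing a sideband with a maximum of the background. At the maxima near $0$ and $-2\nu$, the narrow lines must be included in this comparison. Alternatively, by Eqs. (5), (11) and (15), the ratio of the elastic weight to a sideband weight is a known multiple of $\Gamma\bar n(\bar n+1)$. Together with the sideband width, it determines $\bar n$ without calibration of the detector.

Two exact identities provide checks. The excited-state population is $\rho_{33}=2w\gamma/\gamma_d$ at leading order, and the areas of Eqs. (10) and (11) add up to $\pi\rho_{33}$. For forward emission, $\vartheta=0$, Eq. (15) satisfies $\Omega_1{\rm Im}\langle D\rangle=-\gamma_1\rho_{33}$, as the population balance of state $|1\rangle$ requires.

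The expansion is asymptotic, and we do not claim that it converges. Its constants depend on the laser parameters, and it is useful when $\Gamma$ is small compared with $\nu$ and with the slowest internal rate. The relative $O(\varepsilon^2)$ corrections to the first sidebands are fixed by the recursion of Appendix A, but we have not reduced them to closed form. They account for the larger remainder near $\pm\nu$ in Eq. (7).

## V. CONCLUSIONS

We have obtained the fluorescence spectrum of an EIT-cooled atom to all orders in the Lamb–Dicke parameter, with an error bound that is uniform in frequency and requires no stationary state. At the order of the Mollow-type background, the spectrum contains three narrow lines that second-order theory omits. These lines and the elastic peak give further access to the cooling rate and the temperature. In the usual cooling configuration, the second Stokes line is an almost completely dark hole.

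## APPENDIX A: PERTURBATION THEORY TO ALL ORDERS

### 1. Preliminaries

Let $\mathcal S$ be the space of operators with finite seminorms

$$
\sup_{n,n'}(1+n+n')^k\|\langle n|Y|n'\rangle\|,\qquad k=0,1,\dots
$$

These seminorms control the trace norm $\|\cdot\|_1$ and are preserved by $e^{\mathcal L_Et}$. Left and right multiplication by $a$ and $a^\dagger$ is continuous on $\mathcal S$. The characteristic function $\chi(\xi)={\rm Tr}\{m\,e^{\xi a^\dagger-\xi^*a}\}$ identifies the motional operators $m\in\mathcal S$ with the Schwartz functions, with equivalent topologies [20].

By Taylor's theorem, $\mathcal L=\sum_k\varepsilon^k\mathcal L_k$, $D$ and $e^{iGX}$ have asymptotic expansions on $\mathcal S$. The remainder after order $n$ is bounded in trace norm by $\varepsilon^{n+1}$ times a seminorm.

Equation (1) is a bounded Lindblad perturbation of the free oscillator. Thus $e^{\mathcal Lt}$ contracts the trace norm, and its generator is defined on $\mathcal S$. For any smooth curve $\varrho(t)$ in $\mathcal S$, Duhamel's formula gives

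$$
\|\varrho(t)-e^{\mathcal Lt}\varrho(0)\|_1\le t\,\sup_{t'\le t}\|\dot\varrho(t')-\mathcal L\varrho(t')\|_1 .\tag{A1}
$$

Put $\mathcal PY=\rho_d\,{\rm Tr}_IY$, where ${\rm Tr}_I$ is the internal trace, and $\mathcal Q=1-\mathcal P$. We call ${\rm span}\{|b\rangle,|3\rangle\}$ the bright space. Then $e^{\mathcal L_It}\mathcal Q$ decays exponentially, for two reasons:

- The block of $Y$ on the bright space evolves autonomously and loses trace at the rate $\gamma_dY_{33}$. If it did not decay, time averaging would give a nonzero positive stationary block with $Y_{33}=0$. This is impossible for $\Omega\ne0$.
- The coherences with $|d\rangle$ then decay as well, since both eigenvalues of $h$ on the bright space have negative imaginary part.

We say that $Y$ lies in *sector* $\ell$ if $\mathcal L_EY=i\ell\nu Y$. A superoperator is of *class* $k$ if it is a finite sum of internal superoperators times left and right multiplications by monomials in $a,a^\dagger$, of total degree $k,k-2,\dots$. It shifts sectors by integers $r$ with $|r|\le k$ and $r\equiv k\pmod2$. Classes add under composition, and $\mathcal L_k$ is of class $k$ for $k\ge1$.

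### 2. Normal form

We construct formal series $\mathcal T=1+\sum_{k\ge1}\varepsilon^k\mathcal T_k$ and $\mathcal N=\mathcal L_0+\sum_{k\ge1}\varepsilon^k\mathcal N_k$ such that $\mathcal L\mathcal T=\mathcal T\mathcal N$. At order $k$ this equation reads

$$
[\mathcal L_0,\mathcal T_k]=\mathcal N_k-\mathcal Z_k,\qquad\mathcal Z_k=\mathcal L_k+\sum_{i=1}^{k-1}(\mathcal L_i\mathcal T_{k-i}-\mathcal T_{k-i}\mathcal N_i).
$$

Let $\mathcal Z_k^{(r)}$ be the part of $\mathcal Z_k$ that shifts sectors by $r$. A solution is

$$
\mathcal N_k=\mathcal P\mathcal Z_k^{(0)}\mathcal P+\mathcal Q\mathcal Z_k\mathcal Q,
$$

$$
\mathcal T_k=-\sum_{r\ne0}\frac{\mathcal P\mathcal Z_k^{(r)}\mathcal P}{ir\nu}+\sum_r\left[\mathcal P\mathcal Z_k^{(r)}\mathcal Q(\mathcal L_I-ir\nu)^{-1}-(\mathcal L_I+ir\nu)^{-1}\mathcal Q\mathcal Z_k^{(r)}\mathcal P\right],\tag{A2}
$$

with the inverses taken on the range of $\mathcal Q$. By induction, $\mathcal T_k$ and $\mathcal N_k$ are of class $k$. Both annihilate the trace, because every $\mathcal L_k$ does.

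The generator $\mathcal N$ commutes with $\mathcal P$. On the range of $\mathcal P$, which we identify with the motional operators, it preserves sectors and its odd orders vanish. Appendix B shows that on this range

$$
\varepsilon^2\mathcal N_2m=-i\bar\nu[N,m]+\gamma|\alpha|^2\mathcal D[a]m+\gamma|\beta|^2\mathcal D[a^\dagger]m,\tag{A3}
$$

where $\mathcal D[A]m=AmA^\dagger-\frac12\{A^\dagger A,m\}$. This generator propagates characteristic functions as

$$
\chi(\xi)\mapsto\chi\big(\xi e^{(i\bar\nu-\Gamma/2)t}\big)\exp\left[-(\bar n+\tfrac12)(1-e^{-\Gamma t})|\xi|^2\right].\tag{A4}
$$

Two facts follow from Eq. (A4).

(i) A traceless $m\in\mathcal S$ has $\chi(0)=0$. It therefore decays like $e^{-\Gamma t/2}$ in every seminorm, with a prefactor bounded by a seminorm of $m$.

(ii) The functions $\xi^u\xi^{*v}e^{-(\bar n+1/2)|\xi|^2}$ define eigenelements $\mu_{j\ell}$, with $\ell=u-v$, $j=\min(u,v)$ and eigenvalue $i\ell\bar\nu-(j+|\ell|/2)\Gamma$. This is the damping basis [13]. Each $\mu_{j\ell}$ is a polynomial of degree $2j+|\ell|$ in $a,a^\dagger$ times $\mu$, and its dual element is a polynomial of the same degree.

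The $\mu_{j\ell}$ span the space $\mathcal V$ of all polynomials times $\mu$. Since $a\mu=\frac{\bar n}{\bar n+1}\mu a$ and $\bar n>0$, this space is invariant under left and right multiplication by $a$ and $a^\dagger$.

Within each sector the eigenvalues are distinct. Nondegenerate Rayleigh–Schrödinger theory for $\mathcal N_2+\varepsilon^2\mathcal N_4+\dots$ therefore gives formal eigenelements $m_{j\ell}=\mu_{j\ell}+O(\varepsilon^2)$ of $\mathcal N$, with eigenvalues $\lambda_{j\ell}$. Every order is a finite sum in $\mathcal V$. Trace preservation gives $\lambda_{00}=0$, and ${\rm Tr}\,m_{j\ell}=0$ for all other modes. We normalize ${\rm Tr}\,m_{00}=1$ and define $\rho_*=\mathcal T(\rho_dm_{00})$.

### 3. Approach to the cooled state

Expand $Y(0)=\mathcal T^{-1}[e^{iGX}\rho(0)e^{-iGX}]$ in $\varepsilon$, and solve $\dot Y=\mathcal NY$ order by order.

The coefficients of $\mathcal QY$ obey $\dot Y_k=\mathcal L_0Y_k+\sum_{i\ge1}\mathcal N_iY_{k-i}$. By induction they decay exponentially in every seminorm.

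Write $\mathcal PY=\rho_d\,e^{\mathcal L_Et}\sum_k\varepsilon^ky_k(\varepsilon^2t)$. Then

$$
y_k'=\mathcal N_2y_k+\sum_{i\ge1}\mathcal N_{2+2i}\,y_{k-2i}.
$$

The source terms are traceless. By (i) and induction, each $y_k$ converges exponentially in every seminorm. The limits form a formal stationary solution of unit trace. This solution is $m_{00}$, because (i) makes $\mathcal N_2$ injective on traceless operators.

Now truncate $\mathcal T$ and $Y$ at order $n$ and set $\varrho=\mathcal TY$. All coefficients are bounded uniformly in time, so $\|\dot\varrho-\mathcal L\varrho\|_1=O(\varepsilon^{n+1})$ uniformly in time. With $\rho_*$ truncated at the same order, Eq. (A1) gives, for some $c_0>0$,

$$
\|\rho(t)-\rho_*\|_1=O\left(\varepsilon^{n+1}(1+t)+e^{-c_0\varepsilon^2t}\right).\tag{A5}
$$

### 4. The correlation function

The motional coefficients of $\mathcal T^{-1}(D\rho_*)$ lie in $\mathcal V$. We can therefore write

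$$
\mathcal P\mathcal T^{-1}(D\rho_*)=\sum_{j,\ell}E_{j\ell}\,\rho_dm_{j\ell},
$$

with finitely many terms at each order. Define

$$
F_{j\ell}={\rm Tr}\{D^\dagger\mathcal T(\rho_dm_{j\ell})\},\qquad W_{j\ell}=F_{j\ell}E_{j\ell}.\tag{A6}
$$

Evolve each mode with $e^{\lambda_{j\ell}\tau}$, and evolve the $\mathcal Q$ part order by order as above. At each order the $\mathcal Q$ part contributes a finite sum of terms $\tau^ke^{(\lambda_I+ir\nu)\tau}$, where $\lambda_I$ is a nonzero eigenvalue of $\mathcal L_I$. Call this contribution $C_{\rm f}(\tau)$ and its Laplace transform $B(p)$.

For small $\varepsilon$, the finitely many truncated eigenvalues have nonpositive real parts. The residual is thus again $O(\varepsilon^{n+1})$ uniformly in time. Equations (A1) and (A5) give

$$
C(t,\tau)=\sum_{j,\ell}W_{j\ell}e^{\lambda_{j\ell}\tau}+C_{\rm f}(\tau)+O\left(\varepsilon^{n+1}(1+t+\tau)+e^{-c_0\varepsilon^2t}\right).
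$$

Since $\mathcal T$ preserves the trace, $E_{00}={\rm Tr}\,D\rho_*$ and $F_{00}={\rm Tr}\,D^\dagger\rho_*$. The $(0,0)$ term therefore cancels the subtraction in Eq. (2), within the same error. After integration over $\tau$, the error is $O(\varepsilon^{n+1-2R}+\varepsilon^{-R}e^{-c_0\varepsilon^2t})$. This is $O(\varepsilon^M)$ once $n$ and $C_0$ are large enough.

The sector rule implies that $E_{j\ell}$ and $F_{j\ell}$ contain only powers $\varepsilon^k$ with $k\ge|\ell|$ and $k\equiv\ell\pmod2$. Hence $W_{j\ell}=O(\varepsilon^{2|\ell|})$, and all weights are even in $\varepsilon$. The same rule makes $B$ even. Both start at second order or higher, because $D\rho_d=0$.

Finally, every denominator in Eq. (6) has modulus at least a constant times $\varepsilon^2$. Discarding the terms of order $\varepsilon^{M+2}$ and higher in $W_{j\ell}$, $\lambda_{j\ell}$ and $B$ thus costs $O(\varepsilon^M)$. This proves Theorem 1. ∎

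## APPENDIX B: THE LEADING CONTRIBUTIONS TO THE SPECTRUM

### 1. The dressed dark state

We seek $\Psi=|d\rangle+\Psi_1+\Psi_2$, where $\Psi_k=O(\varepsilon^k)$ is a bright vector whose entries are motional operators. We require the bright component of $H_{\rm eff}\Psi=\Psi\nu N$ to hold through second order.

On the bright space, in the basis $(|b\rangle,|3\rangle)$,

$$
(z-h)^{-1}=\frac1{Q(z)}\begin{pmatrix}z+\Delta&\Omega/2\\ \Omega/2&z\end{pmatrix}.
$$

Let $v(z)=(z-h)^{-1}|b\rangle$. For real $z$ it satisfies ${\rm Im}\,v_b=-\frac\gamma2|v_3|^2$. At first order, $\Psi_1=i\nu g[v(\nu)a-v(-\nu)a^\dagger]$, so that

$$
\varphi\equiv\langle3|\Psi_1=i(\alpha a-\beta a^\dagger),\qquad\varphi_b\equiv\langle b|\Psi_1=i(\alpha_ba-\beta_ba^\dagger).
$$

Since $G_{dd}=0$, we have $\mathcal P\mathcal L_1\mathcal P=0$. Tracing the second-order master equation over the internal states shows that $\varepsilon^2\mathcal N_2m$ is the sector-preserving part of $i\nu g[P,\varphi_bm+m\varphi_b^\dagger]$. For Hermitian $m$ this is

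$$
-i\nu g\left(\alpha_b[a^\dagger,am]+\beta_b[a,a^\dagger m]\right)+{\rm h.c.}
$$

Using $\nu g\,{\rm Im}\,\alpha_b=-\gamma|\alpha|^2/2$ and $\nu g\,{\rm Im}\,\beta_b=-\gamma|\beta|^2/2$, we obtain Eq. (A3).

At second order, with $\hat G={\rm diag}(g_b,g_3)$,

$$
\Psi_2\nu N-(\nu N+h)\Psi_2=\nu^2g(a^\dagger-a)\hat G[v(\nu)a-v(-\nu)a^\dagger]+\nu gg_b|b\rangle .
$$

The terms $a^2$, $a^{\dagger2}$ and the number-conserving terms are inverted by $(z-h)^{-1}$ with $z=2\nu$, $-2\nu$ and $0$, respectively. Using $z(z+\Delta)=Q(z)+\Omega^2/4$ in the number-conserving terms gives

$$
\langle3|\Psi_2=-\alpha u_+a^2-\beta u_-a^{\dagger2}-g_b[\alpha N-\beta(N+1)],
$$

where $u_\pm=\nu[g_b(\Delta\pm\nu)\pm2\nu g_3]/Q(\pm2\nu)$.

Through second order, and apart from terms proportional to $\rho_d$, the operator $\Psi m\Psi^\dagger$ fails to satisfy $\mathcal L\mathcal T=\mathcal T\mathcal N$ only by the jump term $\sigma\,\varphi m\varphi^\dagger$. Recoil enters this term at third order. Solving for the correction gives

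$$
\mathcal T(\rho_dm)=\Psi m\Psi^\dagger+\sum_{r=0,\pm2}\left[(-ir\nu-\mathcal L_I)^{-1}\mathcal Q\sigma\right](\varphi m\varphi^\dagger)_r+\rho_d\,O(\varepsilon^2)+O(\varepsilon^3).\tag{B1}
$$

Here $(\cdot)_r$ denotes the part that shifts the sector of $m$ by $r$.

### 2. The internal response

Consider the Laplace transform $Y$ of a solution of the internal master equation, at $q=-iz$. Let the initial bright block have only the entries $x_0$ at position $bb$ and $x_1$ at position $3b$. Then

$$
e_-Y_{3b}=x_1-\tfrac{i\Omega}2(Y_{bb}-Y_{33}),\qquad e_+Y_{b3}=\tfrac{i\Omega}2(Y_{bb}-Y_{33}),
$$

$$
(q+\gamma)Y_{33}=\tfrac{i\Omega}2(Y_{3b}-Y_{b3}),\qquad qY_{bb}+(q+\gamma_d)Y_{33}=x_0 .
$$

For $(x_0,x_1)=(1,0)$ the solution has

$$
Y_{33}=\frac{\Omega^2(2q+\gamma)}{4\Pi},\qquad Y_{3b}=-\frac{i\Omega(q+\gamma)e_+}{2\Pi}.\tag{B2}
$$

For $(x_0,x_1)=(2\Delta/\Omega,1)$ it has

$$
Y_{33}=\frac{i\Omega(q+\gamma)e_-}{2\Pi},\qquad Y_{3b}=\frac{(q+\gamma)e_+e_-+\frac14\Omega^2(2q+\gamma_d)}\Pi .
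$$

The bright part of $Y|d\rangle$ equals $i(z-h)^{-1}(|v_0\rangle+\gamma_xY_{33}|b\rangle)$, where $|v_0\rangle$ is its initial value. Put $|y\rangle=(2\Delta/\Omega)|b\rangle+|3\rangle$. With $|1\rangle=c|d\rangle+s|b\rangle$, these solutions give Eqs. (8) and (9) for

$$
K(z)=\langle3|\left[(-iz-\mathcal L_I)^{-1}\mathcal Q\sigma\right]|1\rangle,\qquad J(z)=\langle3|\left[(-iz-\mathcal L_I)^{-1}\mathcal Q|y\rangle\langle1|\right]|1\rangle .
$$

In particular, $K(0)+2s(\Delta^*\pm\nu)/\Omega=Z_\pm$.

### 3. The narrow lines

Define $\mathcal Am={\rm Tr}_I\{D\,\mathcal T(\rho_dm)\}$. Inserting Eq. (B1) and $e^{i\vartheta X}=1+i\vartheta X+\dots$ gives

$$
\begin{aligned}
\mathcal Am={}&ic(\alpha a-\beta a^\dagger)m-\alpha(U_+a^2m+V_+ama)-\beta(U_-a^{\dagger2}m+V_-a^\dagger ma^\dagger)\\
&-c(g_b+\vartheta)[\alpha N-\beta(N+1)]m+|\alpha|^2Z_+ama^\dagger+|\beta|^2Z_-a^\dagger ma+O(\varepsilon^3).
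\end{aligned}\tag{B3}
$$

The first factor in Eq. (A6) is $F_{j\ell}=({\rm Tr}\,\mathcal Am_{j\ell}^\dagger)^*$.

The second factor is $E_{j\ell}={\rm Tr}\{\check OD\rho_*\}$, where $\check O=O+\check O_1+\dots$ is the formal left eigenelement of $\mathcal L$ and $O$ is the polynomial dual to $\mu_{j\ell}$. Since $D\rho_*=|1\rangle\langle d|\varphi\mu+O(\varepsilon^2)$, we need only the row $\langle d|\check O_1$. Its $d$ component vanishes, and its bright part $o$ obeys

$$
i\nu[N,o]-i\,oh-i\nu g[P,O]\langle b|=i\ell\nu\,o .
$$

The solution has $\langle d|\check O_1|b\rangle=i(\alpha_b[a^\dagger,O]-\beta_b[a,O])$. Therefore

$$
E_{j\ell}={\rm Tr}\{O\mathcal A\mu\}+is\,{\rm Tr}\{(\alpha_b[a^\dagger,O]-\beta_b[a,O])\varphi\mu\}+O(\varepsilon^3).\tag{B4}
$$

Equations (B3) and (B4) involve polynomials of degree at most two. By biorthogonality, every mode with $2j+|\ell|\ge3$ has $E_{j\ell},F_{j\ell}=O(\varepsilon^3)$. Such a mode contributes only $O(\varepsilon^4)$ to the spectrum.

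For the remaining modes we use the thermal averages

$$
\langle a^{\dagger2}a^2\rangle=2\bar n^2,\qquad\langle a^2a^{\dagger2}\rangle=2(\bar n+1)^2,\qquad\langle aa^{\dagger2}a\rangle=\langle a^\dagger a^2a^\dagger\rangle=2\bar n(\bar n+1),
$$

$$
\langle(N-\bar n)N\rangle=\bar n(\bar n+1),\qquad\langle a^\dagger(N-\bar n)a\rangle=\bar n^2,\qquad\langle a(N-\bar n)a^\dagger\rangle=(\bar n+1)^2 .
$$

The leading terms are:

| $(j,\ell)$ | $O$ | $F_{j\ell}^*$ | $E_{j\ell}$ |
|---|---|---|---|
| $(0,1)$ | $a^\dagger$ | $ic\alpha$ | $ic\alpha\bar n$ |
| $(0,-1)$ | $a$ | $-ic\beta$ | $-ic\beta(\bar n+1)$ |
| $(0,2)$ | $a^{\dagger2}$ | $-\alpha(U_++V_+)$ | $-2\alpha\bar n[\bar nU_++(\bar n+1)V_+-s\beta_b]$ |
| $(0,-2)$ | $a^2$ | $-\beta(U_-+V_-)$ | $-2\beta(\bar n+1)[(\bar n+1)U_-+\bar nV_-+s\alpha_b]$ |
| $(1,0)$ | $N-\bar n$ | $F_0$ | $\bar n(\bar n+1)F_0+w(Z_--Z_+)+s[\bar n\alpha\alpha_b-(\bar n+1)\beta\beta_b]$ |

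Together with Eq. (5), the products $F_{j\ell}E_{j\ell}$ give Eqs. (11)–(14).

For the elastic peak, Eq. (B3) gives

$$
\langle D\rangle={\rm Tr}\,\mathcal A\mu=w(Z_++Z_-)-c(g_b+\vartheta)[\alpha\bar n-\beta(\bar n+1)] .
$$

From $Q(\nu)-Q(-\nu)=2\nu\Delta$ we get $\alpha\bar n-\beta(\bar n+1)=4w\Delta^*/g\Omega$, and Eq. (15) follows.

### 4. The background

It remains to find $C(t,\tau)$ at order $\varepsilon^2$ for fixed $\tau$. We use Eq. (B1) with $m=\mu$. Terms whose internal bra remains $\langle d|$ contribute neither to ${\rm Tr}\{D^\dagger\,\cdot\,\}$ nor to jumps.

Consider first $D\Psi\mu\Psi^\dagger$. In the absence of jumps, its bra evolves freely to the required order, because $e^{-iH_{\rm eff}\tau}\Psi=\Psi e^{-i\nu N\tau}+O(\varepsilon^2)$. Its internal ket evolves from $|1\rangle$ with $e^{-ih\tau}$. The motional trace is

$$
{\rm Tr}\{e^{-i\nu N\tau}\varphi\mu\,e^{i\nu N\tau}\varphi^\dagger\}=2w\cos\nu\tau .
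$$

There are three contributions.

1. Evolution without a jump gives $2w\cos\nu\tau\,[c^2+s^2\langle b|e^{-ih\tau}|b\rangle]$. The $c^2$ term belongs to the first sidebands. The real part of the Laplace transform of the other term is the first term of Eq. (10).

2. A first jump at time $\tau'$ creates the internal operator $\sigma$ with weight $2ws\cos\nu\tau'\,\langle3|e^{-ih\tau'}|b\rangle$. This operator then evolves under $\mathcal L_I$. The Laplace transform of the convolution is $iws\sum_\pm v_3(\pm\nu-\omega)K(\omega)^*$, whose real part is the second term of Eq. (10).

3. The second term of Eq. (B1) remains. By Eq. (B2) at $q=0$, applying $D$ and tracing over the motion gives $(2w\gamma_b/\gamma_d)|1\rangle\langle y|$, plus a term with bra $\langle d|$. Its transform is $(2w\gamma_b/\gamma_d)J(\omega)^*$, whose real part is the last term of Eq. (10).

Hence $\varepsilon^2{\rm Re}\,B_2(i\omega)=S_{\rm M}(\omega)$.

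We now apply Theorem 1 with $M=4$. Dropping $\kappa$, the term $\varepsilon^4B_4$, and the fourth-order eigenvalue corrections of the three new lines costs $O(\varepsilon^4)$. Dropping the fourth-order weights and eigenvalues of the first sidebands costs $O\big(\varepsilon^4/(|\omega\mp\nu|+\varepsilon^2\nu)\big)$. This proves Theorem 2. ∎
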